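\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{\bf On the illumination of convex bodies\\ with continuous symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
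\maketitle

\begin{abstract}
\small
Tikhomirov, and then Sun and Vritsiou, verified the Hadwiger--Boltyanski Illumination Conjecture for convex bodies which have the symmetries of the cube. We verify it for bodies with continuous symmetries, without prescribing the group and without assuming central symmetry. In all sufficiently large dimensions $n$, a convex body is illuminated by fewer than $2^n$ directions if its symmetry group is irreducible and has dimension at least $3$, or if the group acts in an arbitrary way and has dimension at least $C\ln^8n$. The conjecture also holds for the unit ball of every quaternionic normed space of large dimension. For complex normed spaces we improve the general bound by a factor of order $\sqrt n$. The proofs rest on an extension of Gorodzha's energy argument which converts curved orbits into a saving in the number of directions.
\end{abstract}

\section{Introduction}

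A \emph{convex body} $K\subset\R^n$ is a compact convex set with interior points. A non-zero vector $u$ \emph{illuminates} a boundary point $x$ of $K$ if $x+\varepsilon u\in\intr K$ for some $\varepsilon>0$. The \emph{illumination number} $\II(K)$ is the least number of vectors needed to illuminate all boundary points. It is affinely invariant, and it equals the least number of translates of $\lambda K$, over all $0<\lambda<1$, that cover $K$. The following problem goes back to Hadwiger \cite{Had} and Boltyanski \cite{Bol}; see \cite{BK} for a survey.

\bigskip
\noindent{\bf The Hadwiger--Boltyanski Illumination Conjecture.} If a convex body $K\subset\R^n$ is not a parallelepiped, then $\II(K)<2^n$.
{\let\thefootnote\relax\footnotetext{\emph{Keywords:} illumination, covering number, symmetry group, covariogram, quaternionic normed space}
\footnotetext{\emph{2020 Mathematics Subject Classification:} 52A40, 52C17 (Primary); 52A20, 52A23 (Secondary)}}

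\bigskip

Parallelepipeds require exactly $2^n$ directions. Levi \cite{Levi} solved the planar case, and dimension $3$ is treated in a recent preprint of Aiger, Har-Peled and \v{Z}u\v{z}i\'c \cite{AHZ}. In high dimensions the classical estimates \cite{ER} are $O(2^nn\ln n)$ for centrally symmetric bodies and $O(4^n\sqrt n\ln n)$ in general. After the improvements in \cite{HSTV,CHMT}, Gorodzha \cite{Gor} proved that every convex body satisfies
\begin{equation}\label{eq:gor}
\II(K)\ls 2^n\bigl(n\ln n+n\ln\ln n+O(n)\bigr).
\end{equation}
He did so by showing that the fractional illumination number of Nasz\'odi \cite{Nas09} is at most $2^n$, as was known in the centrally symmetric case \cite{Nas09,AS}.

\medskip

Among the classes for which the conjecture itself is known, we mention the following.
\begin{itemize}
\item Smooth bodies \cite{Levi}, zonoids \cite{BS}, bodies of constant width (see \cite{Sch} for large $n$), and bodies close enough to the cube \cite{LT}.
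\item \emph{1-symmetric} bodies, that is, those invariant under all permutations and sign changes of the coordinates. Tikhomirov \cite{Tik} treated large $n$, and Sun and Vritsiou \cite{SV} all $n$. The latter authors also handled 1-unconditional bodies in $\R^3$ and $\R^4$, and some families of them in higher dimensions \cite{SV2}.
\item Complex zonoids and complex 1-symmetric bodies, for which Rotem, Schejter and Slomka \cite{RSS,RSS2} obtained much smaller, sharp bounds. Schejter \cite{Schej} showed that these bounds fail for general complex norms.
\end{itemize}

The work on 1-symmetric bodies suggests a broader question: how much symmetry is enough for the conjecture? The proofs in \cite{Tik,SV,RSS2} are tied to one group in one representation, and they construct directions coordinate by coordinate. Here we give an answer in which the group is not specified.

Let $\Aut(K)$ be the group of affine maps which take $K$ onto itself. It is a compact Lie group and fixes the barycentre of $K$. We call it \emph{irreducible} if, with the barycentre as origin, it preserves no subspace other than $\{0\}$ and $\R^n$. We prove that, for $n$ larger than an absolute constant, the conjecture holds for $K$ in each of the following cases:
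\begin{itemize}
\item $\Aut(K)$ is irreducible and $\dim\Aut(K)\gs3$;
\item $\dim\Aut(K)\gs C\ln^8n$, with no further assumption;
\item $K$ is the unit ball of a quaternionic norm.
\end{itemize}
The first case contains every body invariant under an irreducible representation of a compact connected Lie group. The second says that the symmetry group of any counterexample has at most polylogarithmic dimension.

\medskip

Our method gives nothing for finite groups, so it complements \cite{Tik,SV} and does not reach the 1-unconditional class. It also leaves open the irreducible groups of dimension $1$ or $2$, and general complex norms. In these last cases we only improve \eqref{eq:gor} by a power of $n$. The precise bounds appear in Subsection \ref{subsec:results}.

\section{Preliminaries, and statements of the results}\label{sec:prelims}

Throughout, $n\gs4$. The letters $C,c$ denote positive absolute constants, and $C_d,c_d$ positive constants depending only on $d$; their values may change from line to line. We write $|x|$ for the Euclidean norm and $B_2^n$ for its unit ball. The operator and Hilbert--Schmidt norms of a matrix are $\|A\|_{\op}$ and $\|A\|_{\HS}$.

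Let $X$ be a uniformly distributed random point of $K$. By affine invariance we may assume in all proofs that $K$ is \emph{isotropic}: $\E X=0$ and $\E\,X\otimes X=I$. Every symmetry of $K$ preserves the law of $X$, so
\[
G:=\Aut(K)
\]
is then a closed subgroup of $O(n)$. Its Lie algebra $\fg$ consists of the skew-symmetric matrices $A$ with $e^{tA}\in G$ for all $t\in\R$. The \emph{rank} of $G$ is the dimension of a maximal torus. If $G$ is irreducible, then a symmetric matrix which commutes with $G$ is a multiple of $I$, since its eigenspaces are invariant.

\medskip

We will use the following known results.

\smallskip
\noindent{\bf Fact 1} (\cite[Theorem 4.1]{KLS})\textbf{.} $B_2^n\subseteq K\subseteq(n+1)B_2^n$.

\smallskip
\noindent{\bf Fact 2} (Borell's lemma; see \cite[Section 2.4]{BGVV})\textbf{.} For unit vectors $\theta$ and $t>0$ we have $\PP(|\langle X,\theta\rangle|\gs t)\ls Ce^{-ct}$. For every matrix $A$ we have $\E|AX|\gs c\,(\E|AX|^2)^{1/2}=c\|A\|_{\HS}$.

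\smallskip
\noindent{\bf Fact 3} (Klartag \cite{Kla}, combined with \cite{GM})\textbf{.} If $f:\R^n\to\R$ is $b$-Lipschitz, then for $t>0$
\[
\PP\bigl(|f(X)-\E f(X)|\gs t\bigr)\ls C\exp\Bigl(-\frac{ct}{b\sqrt{\ln n}}\Bigr).
\]

\noindent{\bf Fact 4} (Bernstein's inequality; see \cite[Chapter 11]{Boas})\textbf{.} If $f(t)=\sum_jc_je^{i\omega_jt}$ is a finite sum with all $\omega_j\in[-\omega,\omega]$, then $\sup_\R|f'|\ls\omega\sup_\R|f|$.

\smallskip
\noindent{\bf Fact 5} (\cite[Theorem II.13]{DS}, \cite[Theorem 4.1.1]{Tro})\textbf{.} For $N\gs d$ and $t>0$, the least singular value of an $N\times d$ standard Gaussian matrix is at least $\sqrt N-\sqrt d-t$ with probability at least $1-e^{-t^2/2}$. If $A_j$ are skew-symmetric $n\times n$ matrices and $\xi_j$ are independent standard Gaussian variables, then
\[
\E\Bigl\|\sum_j\xi_jA_j\Bigr\|_{\op}\ls\Bigl(2\ln(2n)\,\Bigl\|\sum_jA_j^TA_j\Bigr\|_{\op}\Bigr)^{1/2}.
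\]

\medskip

We will measure a vector by how much volume is lost when $K$ is translated by it. Consider the normalised covariogram
\[
\gamma(x):=\frac{\vol(K\cap(K-x))}{\vol K}=\PP(X+x\in K).
\]
This function is continuous, even, compactly supported and $G$-invariant, with $\gamma(0)=1$. It is log-concave by the Brunn--Minkowski inequality. Hence, for each $a\gs1$, the set $\{\gamma\gs e^{-a}\}$ is the unit ball of a $G$-invariant norm, which we denote by $\|\cdot\|_{(a)}$. These sets are the convolution bodies of $K$; see e.g.\ \cite{Schm}.

\begin{lemma}\label{lem:cov}
For $a\gs1$ and $x\in\R^n$ the following hold.
\begin{itemize}
\item[(i)] $\gamma(x)\ls\exp(a-a\|x\|_{(a)})$.
\item[(ii)] $|x|\ls C_0\,a\,\|x\|_{(a)}$, where $C_0$ is an absolute constant.
\item[(iii)] If $G$ is irreducible, then $\|x\|_{(a)}\ls\sqrt n\,|x|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) This is trivial if $t:=\|x\|_{(a)}\ls1$. Otherwise log-concavity gives $e^{-a}=\gamma(x/t)\gs\gamma(x)^{1/t}$.

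\smallskip
(ii) Write $x=|x|\theta$. For $z\in K\cap(K-x)$, either $\langle z,\theta\rangle\ls-|x|/2$, or the point $z+x\in K$ satisfies $\langle z+x,\theta\rangle>|x|/2$. Thus $\gamma(x)\ls\PP(|\langle X,\theta\rangle|\gs|x|/2)\ls Ce^{-c|x|}$ by Fact 2, and so $\gamma(x)\gs e^{-a}$ implies $|x|\ls C_0a$.

\smallskip
(iii) Let $\nu$ be the outer unit normal of $K$ and $\sigma$ the surface area. By Fact 1,
\[
\sigma\ls\int_{\partial K}\langle z,\nu(z)\rangle\,dz=n\vol K.
\]
The matrix $\int_{\partial K}\nu\otimes\nu$ commutes with $G$ and has trace $\sigma$, so it equals $\frac{\sigma}{n}I$. Each line parallel to $x$ meets $K\setminus(K-x)$ in a set of length at most $|x|$. By Cauchy's projection formula and the Cauchy--Schwarz inequality,
\[
(1-\gamma(x))\vol K\ls\frac12\int_{\partial K}|\langle x,\nu\rangle|\ls\frac{\sigma|x|}{2\sqrt n}\ls\frac{\sqrt n\,|x|}{2}\vol K.
\]
Therefore $|x|\ls1/\sqrt n$ implies $\gamma(x)\gs\frac12\gs e^{-a}$.
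\end{proof}

The next lemma bounds the curvature of the orbits of $G$ in every invariant norm.

\begin{lemma}\label{lem:bern}
Let $\|\cdot\|$ be a $G$-invariant norm, $A\in\fg$ and $x\in\R^n$. Then
\[
\|Ax\|\ls\|A\|_{\op}\|x\|\qquad\text{and}\qquad\|e^Ax-x-Ax\|\ls\tfrac12\|A\|_{\op}\|Ax\|.
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be a linear functional of dual norm $1$. The function $f(t)=\varphi(e^{tA}x)$ is bounded by $\|x\|$, and it has the form in Fact 4 with $\omega=\|A\|_{\op}$. Hence $|\varphi(Ax)|=|f'(0)|\ls\|A\|_{\op}\|x\|$, which proves the first inequality. For the second, write $e^Ax-x-Ax=\int_0^1(1-t)e^{tA}A^2x\,dt$ and apply the first to the vector $Ax$.
\end{proof}

\subsection{The results, and comparison with earlier approaches}\label{subsec:results}

In the three theorems below, $K$ is a convex body in $\R^n$.

\medskip
\noindent{\bf Theorem A.} \emph{If $\Aut(K)$ is irreducible and has dimension at least $d\gs1$, then
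\[
\II(K)\ls C_d\,2^n\,n^{1-d/2}\ln^{d+1}n.
\]
In particular, there is an absolute constant $n_0$ such that $\II(K)<2^n$ whenever $n\gs n_0$, the group $\Aut(K)$ is irreducible, and $\dim\Aut(K)\gs3$.}

\medskip
\noindent{\bf Theorem B.} \emph{If $\Aut(K)$ has rank $r\gs C\ln^4n$, then
\[
\II(K)\ls2^n\exp\bigl(-c\,(r/\ln n)^{1/3}\bigr).
\]
In particular, $\II(K)<2^n$ whenever $\dim\Aut(K)\gs C\ln^8n$.}

\medskip
\noindent{\bf Theorem C.} \emph{If $K$ is the unit ball of a quaternionic norm on $\mathbb H^{n/4}$, then $\II(K)\ls C\,2^n\ln n/\sqrt n$. If $K$ is the unit ball of a complex norm on $\mathbb C^{n/2}$, then $\II(K)\ls C\,2^n\sqrt n\ln n$.}

\medskip

A compact connected Lie group of dimension at most $2$ is a torus, and a torus cannot act irreducibly on $\R^n$ for $n\gs3$. So Theorem A covers all irreducible representations of all compact connected Lie groups, with the same $n_0$. Examples include all unitarily invariant matrix norms, all convex hulls of non-zero orbits in such representations, and all rotation invariant norms on the spherical harmonics of a given large degree on $S^2$. Theorem B applies, for instance, to any body which is invariant under independent rotations in $C\ln^4n$ mutually orthogonal planes, however it depends on the other coordinates.

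\medskip

Unlike Tikhomirov, and Sun and Vritsiou, we do not construct the directions. We start from the proof of \eqref{eq:gor}, in which a fractional covering of weight about $2^n$ is rounded to a true covering at the price of a factor $n\ln n$. To reach the conjecture it is enough to save more than this factor at the fractional stage.

Gorodzha's fractional bound compares the translates $y+K$, $y\in K$, with the body $2K$ which contains them all, in the spirit of Danzer and Gr\"unbaum \cite{DG}. We replace each $y$ by a random point $2y-W$, where $W$ lies on the orbit of $y$. Suppose that $W$ is obtained by rotating $y$ through an angle $t$. Then $2y-W$ differs from $y$ to first order in $t$, but it leaves $K$ only to second order. For the points that matter most, a displacement of relative size $1/n$ already changes a translate of $K$ substantially. We can therefore afford $t\approx n^{-1/2}$, and each dimension of the orbit spreads the translate over about $\sqrt n$ essentially different positions. Three dimensions save about $n^{3/2}$, which exceeds $n\ln n$.

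\medskip

Section \ref{sec:tricky} shows what limits the hypotheses above. Section \ref{sec:inequality} contains the basic inequality and its consequences, and Theorems A, B and C are proved in Section \ref{sec:main}. Section \ref{sec:almost} extends them to bodies which are only approximately invariant.

\section{`Tricky' products}\label{sec:tricky}

For any two convex bodies $K$ and $L$ we have the well-known inequality
\begin{equation}\label{eq:product}
\II(K\times L)\gs2\,\II(K).
\end{equation}
Indeed, let a non-zero linear functional $\varphi$ attain its maximum and minimum on $L$ at $p_+$ and $p_-$. If $(u,w)$ illuminates $(x,p_\pm)$, where $x\in\partial K$, then $u$ illuminates $x$ and $\pm\varphi(w)<0$. So an illuminating set for $K\times L$ has two disjoint subsets, each of which projects to an illuminating set for $K$.

\begin{enumerate}
\item The body $(B_2^4)^{n/4}$ satisfies the hypotheses of all three theorems when $n$ is a large multiple of $4$. By \eqref{eq:product} it needs at least $2^{n/4}$ directions. Thus continuous symmetry does not prevent exponential growth, as smoothness does.
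\item The symmetry group of $[-1,1]^{n-3}\times B_2^3$ contains $SO(3)$, and this body needs at least $2^{n-2}$ directions. So the estimate in Theorem A is false without irreducibility. The cube shows that irreducibility alone gives no saving.
\item For any $K\subset\R^n$, the symmetry group of $K\times(B_2^2)^r$ has rank at least $r$. If this product satisfies the conjecture, then \eqref{eq:product} gives $\II(K)\ls2^{n+r}$. Proving the conjecture above a rank threshold of order $o(\ln n)$ would therefore improve \eqref{eq:gor} to $2^nn^{o(1)}$ for all convex bodies.
\end{enumerate}

\section{One inequality for all symmetry groups}\label{sec:inequality}

Put
\[
K_1=\bigl(1+\tfrac1n\bigr)K,\qquad K_2=\bigl(1+\tfrac2n\bigr)K.
\]
Then $K+K_2=2K_1$ and $\vol(2K_1)\ls e\,2^n\vol K$. We will cover finite subsets of $K_2$ by translates of $K_1$.

\begin{definition}
For a non-empty finite set $F$, let $\tau(F)$ be the largest proportion of the points of $F$ that lie in one translate of $K_1$. The \emph{cost} of a set $B\subseteq K_2$ is
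\[
\kappa(B):=\sup\Bigl\{\frac1{2^n\tau(F)}:\ F\subseteq B\text{ finite and non-empty}\Bigr\},\qquad\kappa(\emptyset):=0.
\]
\end{definition}

Part (ii) of the next lemma is the usual greedy rounding, as in \cite{Nas16,Gor}.

\begin{lemma}\label{lem:round}
{\rm(i)} For $B,B'\subseteq K_2$ we have $\kappa(B\cup B')\ls\kappa(B)+\kappa(B')$.

{\rm(ii)} The body $K$ can be covered by at most $C\,2^n\kappa(K_2)\,n\ln n$ translates of $(1-\frac1{2n+4})K$. In particular,
\[
\II(K)\ls C\,2^n\kappa(K_2)\,n\ln n.
\]
\end{lemma}
\begin{proof}
(i) Let $F\subseteq B\cup B'$. No translate of $K_1$ contains more than $\tau(F)\#F$ points of $F\cap B$, so $\#(F\cap B)\ls2^n\kappa(B)\tau(F)\#F$. Add the same inequality for $B'$.

\smallskip
(ii) By Fact 1 we have $K_2\subseteq2nB_2^n$. Hence $K_2$ contains a Euclidean $\frac1{2n}$-net with at most $(1+8n^2)^n\ls(3n)^{2n}$ points. Put $M=2^n\kappa(K_2)\gs1$. By the definition of the cost, we can repeatedly choose a translate of $K_1$ which covers a proportion at least $1/M$ of the remaining points of the net. No points remain after $\lfloor2Mn\ln(3n)\rfloor+1$ steps. Finally,
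\[
K_1+\tfrac1{2n}B_2^n\subseteq\bigl(1+\tfrac3{2n}\bigr)K=\bigl(1-\tfrac1{2n+4}\bigr)K_2,
\]
so the same number of translates of the last set cover $K_2$.
\end{proof}

All our estimates for the cost come from the following inequality. The choice $W_y=y$ and $\Omega=2K_1$ gives $\kappa(K_2)\ls e$, which is essentially Gorodzha's theorem. The use of the fact that $K$ and $-K$ have the same covariogram is taken from his proof.

\begin{proposition}\label{prop:energy}
Let $B\subseteq K_2$, let $\Omega\subset\R^n$ be compact, and let $p,q>0$. Suppose that for each $y\in B$ there is a random point $W_y$ of $K_2$, independent of $X$, such that
\[
\PP(2y-W_y+X\in\Omega)\gs p\qquad\text{and}\qquad\E\,\gamma(W_y-W_y')\ls q,
\]
where $W_y'$ is an independent copy of $W_y$. Then
\[
\kappa(B)\ls\frac q{p^2}\cdot\frac{\vol\Omega}{2^n\vol K}.
\]
\end{proposition}
\begin{proof}
Let $T$ be any random vector independent of $X$, and let $T'$ be an independent copy of it. The density of $T\pm X$ is $h^\pm(w)=\PP(w\in T\pm K)/\vol K$. By Fubini's theorem,
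\begin{equation}\label{eq:l2}
\int(h^+)^2=\int(h^-)^2=\frac{\E\,\gamma(T-T')}{\vol K}.
\end{equation}

Fix a non-empty finite set $F\subseteq B$. Let $f_y^\pm$ be the density of $2y-W_y\pm X$, and let $f^\pm$ be the average of $f_y^\pm$ over $y\in F$. Identity \eqref{eq:l2} applies to $f_y^\pm$. It also applies to $f^\pm$, by choosing $y\in F$ at random.

If $f_y^-(w)>0$, then $2y-w\in K_2+K=2K_1$, that is, $y\in\frac w2+K_1$. For a given $w$, this holds for at most a proportion $\tau(F)$ of the points $y\in F$. The Cauchy--Schwarz inequality therefore gives
\[
f^-(w)^2\ls\frac{\tau(F)}{\#F}\sum_{y\in F}f_y^-(w)^2.
\]
On the other hand $\int_\Omega f^+\gs p$. Using Cauchy--Schwarz once more, and then \eqref{eq:l2}, we obtain
\[
\frac{p^2}{\vol\Omega}\ls\int(f^+)^2=\int(f^-)^2\ls\frac{\tau(F)}{\#F}\sum_{y\in F}\int(f_y^-)^2\ls\frac{\tau(F)\,q}{\vol K}.\qedhere
\]
\end{proof}

Our first application yields two savings at once. One comes from moving a point along its orbit. The other applies to points which are short in the norm $\|\cdot\|_{(a)}$, and it needs no symmetry.

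\begin{proposition}\label{prop:orbit}
Let $\fa\subseteq\fg$ be a linear subspace of dimension $d\gs0$. Let $a\gs\max(d,1)$, $\rho>0$ and $1\ls R\ls\infty$. Suppose that every point $y$ of a set $B\subseteq K_2$ satisfies
\[
\|y\|_{(a)}\ls R\qquad\text{and}\qquad\|Ay\|_{(a)}\gs\rho\|A\|_{\op}\quad\text{for all }A\in\fa.
\]
Then
\[
\kappa(B)\ls e^{4a+1}\Bigl(\frac2\rho\Bigr)^{d/2}\exp\Bigl(-\frac n{4R}\Bigr).
\]
\end{proposition}
\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{(a)}$ and fix $y\in B$. The function $A\mapsto\|Ay\|$ is a norm on $\fa$. Let $A$ be uniformly distributed in its ball of radius $\sqrt{\rho/2}$ (with $A=0$ if $d=0$), and set $W_y=e^Ay\in K_2$. We have $\|A\|_{\op}\|Ay\|\ls\|Ay\|^2/\rho\ls\frac12$, so Lemma \ref{lem:bern} gives
\begin{equation}\label{eq:taylor}
\|e^{A}y-y-Ay\|\ls\tfrac14,\qquad\|e^{-A}y-y+Ay\|\ls\tfrac14.
\end{equation}

\emph{The choice of $\Omega$ and $p$.} Put $s=\frac1{2R}\in[0,\frac12]$ and
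\[
v=(2y-e^Ay-e^{-A}y)+s\,e^{-A}y.
\]
By \eqref{eq:taylor}, $\|v\|\ls\frac12+s\|y\|\ls1$. Hence, conditionally on $A$, we have $X+v\in K$ with probability at least $e^{-a}$. When this happens,
\[
2y-W_y+X=(1-s)e^{-A}y+(X+v)\ \in\ \Omega:=(1-s)K_2+K.
\]
Thus we may take $p=e^{-a}$. Since $\Omega\subseteq(1-\frac s2)\,2K_1$, we have
\[
\vol\Omega\ls e\cdot e^{-n/(4R)}\,2^n\vol K.
\]

\emph{The choice of $q$.} If $d=0$ we take $q=1$. Otherwise let $A'$ be an independent copy of $A$. By \eqref{eq:taylor}, $\|e^Ay-e^{A'}y\|\gs\|(A-A')y\|-\frac12$, and Lemma \ref{lem:cov}(i) gives
\[
\gamma(e^Ay-e^{A'}y)\ls e^{2a}\exp\bigl(-a\|(A-A')y\|\bigr).
\]
Normalise Lebesgue measure on $\fa$ so that $\{H\in\fa:\|Hy\|\ls1\}$ has measure $1$. Then the density of $A-A'$ is at most $(2/\rho)^{d/2}$, and $\int_\fa e^{-a\|Hy\|}\,dH=d!/a^d\ls1$. Hence we may take $q=e^{2a}(2/\rho)^{d/2}$.

Proposition \ref{prop:energy} now gives the claim.
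\end{proof}

Some points of $K_2$ may have small or degenerate orbits. We deal with them by showing that the points which behave very differently from $X$ have negligible cost. The idea of using concentration of measure to confine a sum of two points to a small part of $2K$ comes from Huang, Slomka, Tkocz and Vritsiou \cite{HSTV}.

\begin{lemma}\label{lem:atypical}
Let $\phi$ be a seminorm on $\R^n$ with $\phi(x)\ls b|x|$ for all $x$, and suppose that $\mu:=\E\phi(X)>0$. Then
\[
\kappa\bigl(\{y\in K_2:\phi(y)\ls\mu/4\}\bigr)\ls C\exp\Bigl(-\frac{c\mu}{b\sqrt{\ln n}}\Bigr),
\]
and for every $t\gs\mu$
\[
\kappa\bigl(\{y\in K_2:\phi(y)\gs7t\}\bigr)\ls C\exp\Bigl(-\frac{ct}{b\sqrt{\ln n}}\Bigr).
\]
\end{lemma}
\begin{proof}
We use Proposition \ref{prop:energy} with $W_y=y$ and $q=1$. Note that $\lambda X$ is uniformly distributed in $2K_1$, where $\lambda=2+\frac2n\in[2,\frac52]$.

For the first set take $\Omega=2K_1\cap\{\phi\ls\frac32\mu\}$. By Markov's inequality, $\phi(X)\ls\frac54\mu$ with probability at least $p=\frac15$, and then $y+X\in\Omega$. Moreover,
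\[
\vol\Omega\ls e\,2^n\vol K\cdot\PP\bigl(\phi(X)\ls\tfrac34\mu\bigr).
\]
For the second set take $\Omega=2K_1\cap\{\phi\gs5t\}$. Now $\phi(X)\ls2t$ with probability at least $p=\frac12$, and then $y+X\in\Omega$. Moreover,
\[
\vol\Omega\ls e\,2^n\vol K\cdot\PP\bigl(\phi(X)\gs2t\bigr).
\]
In both cases Fact 3 completes the proof.
\end{proof}

We can now bound the cost of the whole body in terms of averages alone.

\begin{proposition}\label{prop:criterion}
Let $\fa\subseteq\fg$ be a linear subspace of dimension $d\gs1$, and let $b,\Lambda>0$. Suppose that a norm $\|\cdot\|$ on $\R^n$ satisfies
\[
\|x\|\ls\min\bigl(\|x\|_{(d)},\,b|x|\bigr)\quad(x\in\R^n),\qquad\E\|AX\|\gs\Lambda\|A\|_{\op}\quad(A\in\fa).
\]
Then
\[
\kappa(K_2)\ls\Bigl(\frac C\Lambda\Bigr)^{d/2}+C^d\exp\Bigl(-\frac{c\Lambda}{b\sqrt{\ln n}}\Bigr).
\]
\end{proposition}
\begin{proof}
Equip $\fa$ with the norm $A\mapsto\E\|AX\|$. Let $\mathcal S$ be its unit sphere, and let $\mathcal N\subset\mathcal S$ be a $\frac1{60}$-net with at most $121^d$ elements. Put
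\[
B=\bigl\{y\in K_2:\ \tfrac14<\|Ay\|<7\ \text{ for all }A\in\mathcal N\bigr\}.
\]
For $A\in\mathcal N$, the seminorm $x\mapsto\|Ax\|$ has mean $1$ and is at most $b\|A\|_{\op}|x|\ls(b/\Lambda)|x|$. By Lemmas \ref{lem:atypical} and \ref{lem:round}(i),
\[
\kappa(K_2\setminus B)\ls C^d\exp\Bigl(-\frac{c\Lambda}{b\sqrt{\ln n}}\Bigr).
\]

Let $y\in B$ and $M=\max_{A\in\mathcal S}\|Ay\|$. Approximating by the net gives $M\ls7+\frac M{60}$, and hence
\[
\min_{A\in\mathcal S}\|Ay\|\gs\frac14-\frac M{60}\gs\frac14-\frac7{59}>\frac18.
\]
It follows that $\|Ay\|_{(d)}\gs\frac18\E\|AX\|\gs\frac\Lambda8\|A\|_{\op}$ for all $A\in\fa$. Proposition \ref{prop:orbit}, with $a=d$ and $R=\infty$, gives $\kappa(B)\ls e^{4d+1}(16/\Lambda)^{d/2}$. It remains to add the two costs.
\end{proof}

\section{Main illumination results}\label{sec:main}

\subsection{Special cases: complex and quaternionic norms}

Here no non-zero point has a degenerate orbit, and Proposition \ref{prop:orbit} is all that we need.

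\begin{proof}[Proof of Theorem C]
Let $\fa\subseteq\fg$ consist of the multiplications by purely imaginary scalars. Its dimension is $d=1$ in the complex case and $d=3$ in the quaternionic case. If $A\in\fa$ is non-zero, then $A/\|A\|_{\op}$ is multiplication by a unit scalar, and so belongs to $G$. Hence
\[
\|Ay\|_{(d)}=\|A\|_{\op}\|y\|_{(d)}\qquad(A\in\fa,\ y\in\R^n).
\]
Divide $K_2$ into the sets
\[
B_0=\{y\in K_2:\|y\|_{(d)}\ls1\},\qquad B_j=\{y\in K_2:2^{j-1}<\|y\|_{(d)}\ls2^j\}\quad(j\gs1),
\]
of which finitely many are non-empty. Apply Proposition \ref{prop:orbit} with $a=d$. For $B_0$ use the zero subspace and $R=1$; for $B_j$ use $\fa$, $\rho=2^{j-1}$ and $R=2^j$. This gives
\[
\kappa(K_2)\ls C\sum_{j\gs0}2^{-jd/2}e^{-n/2^{j+2}}=Cn^{-d/2}\sum_{j\gs0}\Bigl(\frac n{2^j}\Bigr)^{d/2}e^{-n/2^{j+2}}\ls Cn^{-d/2}.
\]
Both assertions follow from Lemma \ref{lem:round}(ii).
\end{proof}

\subsection{Irreducible groups}

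For a general group we first select generators which rotate many directions at comparable speeds. Call a subspace $\fa\subseteq\fg$ \emph{$m$-spread} if
\[
\|A\|_{\HS}^2\gs m\,\|A\|_{\op}^2\qquad\text{for all }A\in\fa.
\]
We do not require $\fa$ to be a subalgebra, so it can be chosen at random, as in proofs of Dvoretzky's theorem.

\begin{lemma}\label{lem:spread}
{\rm(i)} If $G$ is irreducible and $1\ls d\ls\dim G$, then $\fg$ has a $d$-dimensional subspace which is $(c_d\,n/\ln n)$-spread.

{\rm(ii)} If $G$ has rank $r$, and $d$ is an integer with $\ln n\ls d\ls r/64$, then $\fg$ has a $d$-dimensional subspace which is $\frac r{36d}$-spread.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_N\in\fg$ be orthonormal for the Hilbert--Schmidt inner product, and let $(\xi_{jk})$ be an $N\times d$ standard Gaussian matrix. Put
\[
\Gamma_k=\sum_{j=1}^N\xi_{jk}A_j,\qquad\Gamma(t)=\sum_{k=1}^dt_k\Gamma_k\quad(t\in\R^d).
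\]
If $N\gs64d$, then by Fact 5 we have, with probability greater than $\frac34$,
\begin{equation}\label{eq:HS}
\|\Gamma(t)\|_{\HS}\gs\tfrac12\sqrt N\,|t|\qquad\text{for all }t\in\R^d.
\end{equation}

(i) Let $A_1,\dots,A_N$ be an orthonormal basis of $\fg$. The matrix $\sum_jA_j^TA_j$ does not depend on the choice of such a basis, and conjugation by an element of $G$ takes one such basis to another. So this matrix commutes with $G$, and comparing traces gives
\[
\sum_jA_j^TA_j=\frac NnI.
\]
Any unit element of $\fg$ can serve as $A_1$. Thus $\fg$ itself is $\frac nN$-spread, which settles the case $N<64d$.

If $N\gs64d$, then Fact 5 and Markov's inequality show that, with probability at least $\frac34$,
\[
\|\Gamma(t)\|_{\op}\ls|t|\sum_k\|\Gamma_k\|_{\op}\ls4d\,|t|\sqrt{2N\ln(2n)/n}\qquad\text{for all }t.
\]
When this and \eqref{eq:HS} both hold, $\Gamma(\R^d)$ is the required subspace.

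\smallskip
(ii) Let $A_1,\dots,A_r$ be an orthonormal basis of the Lie algebra $\mathfrak t$ of a maximal torus. The elements of $\mathfrak t$ are simultaneously unitarily diagonalisable. Hence there are real linear functionals $\lambda_1,\dots,\lambda_n$ on $\mathfrak t$ with
\[
\max_j|\lambda_j(A)|=\|A\|_{\op}\ls\|A\|_{\HS}\qquad(A\in\mathfrak t).
\]
For each $j$, the vector $(\lambda_j(\Gamma_k))_{k\ls d}$ is a standard Gaussian vector multiplied by a number in $[0,1]$. By Gaussian concentration, its length exceeds $3\sqrt d$ with probability at most $e^{-2d}\ls n^{-2}$. So, with probability at least $1-\frac1n\gs\frac34$, we have $\|\Gamma(t)\|_{\op}\ls3\sqrt d\,|t|$ for all $t$. Combine this with \eqref{eq:HS} for $N=r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:round}(ii) it suffices to show that
\begin{equation}\label{eq:goal}
\kappa(K_2)\ls C_d\Bigl(\frac{\ln^2n}n\Bigr)^{d/2}.
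\end{equation}
Since $\kappa(K_2)\ls e$, we may assume that $n$ is large in terms of $d$. Put
\[
R=\frac n{4d\ln n}\gs1,\qquad\mu=\E\|X\|_{(d)},
\]
and recall from Lemma \ref{lem:cov}(iii) that $\|x\|_{(d)}\ls\sqrt n\,|x|$. There are two cases.
\begin{itemize}
\item Suppose that $\mu\ls R/7$. By Proposition \ref{prop:orbit}, applied with the zero subspace and $a=d$, the points of $K_2$ with $\|y\|_{(d)}\ls R$ have cost at most $e^{4d+1}n^{-d}$. By Lemma \ref{lem:atypical}, applied with $t=R/7$ and $b=\sqrt n$, the other points have cost at most $C\exp(-c_d\sqrt n/\ln^{3/2}n)$. Hence \eqref{eq:goal} holds.

\item Suppose that $\mu>R/7$. Let $\fa$ be given by Lemma \ref{lem:spread}(i), and let $A\in\fa$. Averaging with respect to the Haar probability measure of $G$, irreducibility gives
\[
\int_GUA^TAU^{-1}\,dU=\frac{\|A\|_{\HS}^2}n\,I.
\]
Apply both sides to $X$. The norm $\|\cdot\|_{(d)}$ and the law of $X$ are $G$-invariant, and $A^T=-A$. So the triangle inequality and Lemma \ref{lem:bern} yield
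\[
\frac{\|A\|_{\HS}^2}n\,\mu\ls\E\|A^2X\|_{(d)}\ls\|A\|_{\op}\,\E\|AX\|_{(d)}.
\]
Since $\fa$ is $(c_dn/\ln n)$-spread, it follows that
\[
\E\|AX\|_{(d)}\gs\Lambda\|A\|_{\op}\qquad\text{with}\quad\Lambda=\frac{c_d\,n}{\ln^2n}.
\]
Now apply Proposition \ref{prop:criterion} with the norm $\|\cdot\|_{(d)}$ and $b=\sqrt n$. Its first term has the order required in \eqref{eq:goal}, and its second term is at most $C^d\exp(-c_d\sqrt n/\ln^{5/2}n)$.
\end{itemize}
This proves \eqref{eq:goal}. For $d=3$ we obtain $\II(K)\ls C\,2^n\ln^4n/\sqrt n$, which is less than $2^n$ for large $n$.
\end{proof}

\subsection{General case: arbitrary actions allowed}

Without irreducibility we cannot use Lemma \ref{lem:cov}(iii). We work with the Euclidean norm instead, and accept a smaller saving from each dimension of the orbit.

\begin{theorem}\label{thm:spread}
If $\fg$ has an $m$-spread subspace of dimension $d\gs1$, then
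\[
\kappa(K_2)\ls\Bigl(\frac{Cd^2}m\Bigr)^{d/4}+C^d\exp\Bigl(-c\sqrt{\frac m{\ln n}}\Bigr).
\]
\end{theorem}
\begin{proof}
Put $b=1/(C_0d)$ and $\|x\|=b|x|$. Then $\|x\|\ls\|x\|_{(d)}$ by Lemma \ref{lem:cov}(ii). For $A$ in the given subspace, Fact 2 gives $\E\|AX\|\gs cb\|A\|_{\HS}\gs cb\sqrt m\,\|A\|_{\op}$. Apply Proposition \ref{prop:criterion} with $\Lambda=cb\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\delta\in(0,\frac1{64})$ be a small absolute constant, and put
\[
d=\bigl\lfloor\delta\,(r/\ln n)^{1/3}\bigr\rfloor,\qquad m=\frac r{36d}.
\]
Once $\delta$ is fixed, we choose the constant in the hypothesis $r\gs C\ln^4n$ so large that $d\gs\ln n$. As $r\ls n/2$, a large constant also forces $n$ to be as large as we wish. By Lemma \ref{lem:spread}(ii), $\fg$ has an $m$-spread subspace of dimension $d$. Our choice of $d$ gives
\[
\frac{d^2}m\ls\frac{36\,\delta^3}{\ln n}\qquad\text{and}\qquad\sqrt{\frac m{\ln n}}\gs\frac d{6\,\delta^{3/2}}.
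\]
So, if $\delta$ is small enough, each of the two terms in Theorem \ref{thm:spread} is at most $e^{-4d}$. Since $e^{3d}\gs n^3$, Lemma \ref{lem:round}(ii) yields
\[
\II(K)\ls C\,2^ne^{-4d}\,n\ln n\ls2^ne^{-d},
\]
which is the first assertion.

Finally, $\fg$ is the direct sum of its centre and of simple compact Lie algebras. By the classification, a simple one of rank $k$ has dimension at most $4k^2$. Hence $\dim G\ls4r^2$, and the second assertion follows from the first.
\end{proof}

Theorem \ref{thm:spread} also handles small groups acting with high multiplicity. The next statement includes the unit ball of the space of operators from an arbitrary finite-dimensional normed space into $\ell_2^k$.

\begin{corollary}
Let $k\gs4$, and let $K$ be a convex body in the space of real $k\times l$ matrices which is invariant under left multiplication by $SO(k)$. Then $\II(K)\ls C\,2^n\ln n/\sqrt n$, where $n=kl$.
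\end{corollary}
\begin{proof}
Let $SO(4)$ act simultaneously on $\lfloor k/4\rfloor$ disjoint groups of four rows. Each non-zero generator of this action has at least $2\lfloor k/4\rfloor l\gs n/4$ eigenvalues of maximal modulus, counted with multiplicity. Passing to isotropic position does not change eigenvalues, so $\fg$ has an $\frac n4$-spread subspace of dimension $6$. Theorem \ref{thm:spread} gives $\kappa(K_2)\ls Cn^{-3/2}$, and Lemma \ref{lem:round}(ii) applies.
\end{proof}

\begin{remark}
The recent proofs of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL} and the references there) remove the factor $\sqrt{\ln n}$ from Fact 3. With that input one can take $d=\lfloor\delta r^{1/3}\rfloor$ in the proof of Theorem B. The thresholds then become $r\gs C\ln^3n$ and $\dim\Aut(K)\gs C\ln^6n$.
\end{remark}

\begin{remark}
In every case where we have verified the conjecture, we in fact have $\II(K)\ls2^{n-1}$ for large $n$. Adding the negatives of the directions, we can illuminate $K$ by at most $2^{n-1}$ opposite pairs. So the two related questions which were settled for 1-symmetric bodies in \cite{SV} have a positive answer for these bodies too. They are Lassak's question \cite{Las} on illumination by $2^{n-1}$ opposite pairs, and the X-ray conjecture of Bezdek and Zamfirescu \cite{BZ}, which allows $3\cdot2^{n-2}$ pairs.
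\end{remark}

\section{Illumination for almost invariant convex bodies}\label{sec:almost}

Sun and Vritsiou extended their theorem to a neighbourhood of the 1-symmetric bodies, whose size they obtained by compactness. Our coverings have a known homothety ratio, so the corresponding neighbourhood is explicit.

\begin{definition}
Let $H$ be a compact subgroup of ${\rm GL}(n)$ and let $\alpha\gs1$. A convex body $L$ with $0\in\intr L$ is \emph{$\alpha$-invariant} under $H$ if $UL\subseteq\alpha L$ for all $U\in H$.
\end{definition}

\begin{theorem}
There are absolute constants $n_0$ and $C$ with the following property. Let $n\gs n_0$, and let $H\subset{\rm GL}(n)$ be a compact group of one of the following kinds:
\begin{itemize}
\item an irreducible group of dimension at least $3$;
\item any group of dimension at least $C\ln^8n$;
\item the unit quaternions, acting by scalar multiplication on $\mathbb H^{n/4}$.
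\end{itemize}
If $L$ is $(1+\frac1{2n+4})$-invariant under $H$, then $\II(L)<2^n$.
\end{theorem}
\begin{proof}
Put $\varepsilon=\frac1{2n+4}$. As in \cite{SV}, consider $K=\bigcap_{U\in H}UL$. This is an $H$-invariant convex body with $K\subseteq L\subseteq(1+\varepsilon)K$. Theorems A, B and C were all proved through Lemma \ref{lem:round}(ii), so $K$ is covered by fewer than $2^n$ translates of $(1-\varepsilon)K$. Hence $L$ is covered by fewer than $2^n$ translates of $(1-\varepsilon^2)K\subseteq(1-\varepsilon^2)L$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHZ} D.~Aiger, S.~Har-Peled and G.~\v{Z}u\v{z}i\'c, \emph{Hadwiger's covering conjecture in three dimensions}, arXiv:2611.32334.
\bibitem{AS} S.~Artstein-Avidan and B.~A.~Slomka, \emph{On weighted covering numbers and the Levi--Hadwiger conjecture}, Israel J. Math. 209 (2015), 125--155.
\bibitem{BK} K.~Bezdek and M.~A.~Khan, \emph{The geometry of homothetic covering and illumination}, in: Discrete Geometry and Symmetry, Springer, 2018.
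\bibitem{BZ} K.~Bezdek and T.~Zamfirescu, \emph{A characterization of 3-dimensional convex sets with an infinite X-ray number}, in: Intuitive Geometry (Szeged, 1991), North-Holland, 1994.
\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{Bol} V.~Boltyanski, \emph{The problem of illuminating the boundary of a convex body}, Izv. Mold. Fil. AN SSSR 76 (1960), 77--84.
\bibitem{BS} V.~Boltyanski and P.~Soltan, \emph{A solution of Hadwiger's covering problem for zonoids}, Combinatorica 12 (1992), 381--388.
\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Amer. Math. Soc., 2014.
\bibitem{CHMT} M.~Campos, P.~van Hintum, R.~Morris and M.~Tiba, \emph{Towards Hadwiger's conjecture via Bourgain slicing}, arXiv:2206.11227.
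\bibitem{DG} L.~Danzer and B.~Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee}, Math. Z. 79 (1962), 95--99.
\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in: Handbook of the Geometry of Banach Spaces, Vol.~I, North-Holland, 2001.
\bibitem{ER} P.~Erd\H{o}s and C.~A.~Rogers, \emph{The star number of coverings of space with convex bodies}, Acta Arith. 9 (1964), 41--45.
\bibitem{Gor} Y.~Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, arXiv:2609.23913.
\bibitem{GM} M.~Gromov and V.~D.~Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.
\bibitem{Had} H.~Hadwiger, \emph{Ungel\"oste Probleme Nr.~20}, Elem. Math. 12 (1957), 121.
\bibitem{HSTV} H.~Huang, B.~A.~Slomka, T.~Tkocz and B.-H.~Vritsiou, \emph{Improved bounds for Hadwiger's covering problem via thin-shell estimates}, J. Eur. Math. Soc. 24 (2022), 1431--1448.
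\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.
\bibitem{Kla} B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023); arXiv:2303.14938.
\bibitem{Las} M.~Lassak, \emph{Solution of Hadwiger's covering problem for centrally symmetric convex bodies in $E^3$}, J. London Math. Soc. 30 (1984), 501--511.
\bibitem{Levi} F.~W.~Levi, \emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns}, Arch. Math. 6 (1955), 369--370.
\bibitem{LT} G.~Livshyts and K.~Tikhomirov, \emph{Cube is a strict local maximizer for the illumination number}, Discrete Comput. Geom. 63 (2020), 209--228.
\bibitem{Nas09} M.~Nasz\'odi, \emph{Fractional illumination of convex bodies}, Contrib. Discrete Math. 4 (2009), 83--88.
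\bibitem{Nas16} M.~Nasz\'odi, \emph{On some covering problems in geometry}, Proc. Amer. Math. Soc. 144 (2016), 3555--3562.
\bibitem{RSS} L.~Rotem, A.~Schejter and B.~A.~Slomka, \emph{The complex illumination problem}, Combinatorica 46 (2026), Paper No.~3.
\bibitem{RSS2} L.~Rotem, A.~Schejter and B.~A.~Slomka, \emph{Illumination of real and complex 1-symmetric convex bodies}, arXiv:2612.09059.
\bibitem{Schej} A.~Schejter, \emph{Counterexamples to the complex illumination conjectures}, arXiv:2612.09159.
\bibitem{Schm} M.~Schmuckenschl\"ager, \emph{The distribution function of the convolution square of a convex symmetric body in $\R^n$}, Israel J. Math. 78 (1992), 309--334.
\bibitem{Sch} O.~Schramm, \emph{Illuminating sets of constant width}, Mathematika 35 (1988), 180--189.
\bibitem{SV} W.~R.~Sun and B.-H.~Vritsiou, \emph{On the illumination of 1-symmetric convex bodies}, arXiv:2407.10314.
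\bibitem{SV2} W.~R.~Sun and B.-H.~Vritsiou, \emph{Illuminating 1-unconditional convex bodies in $\R^3$ and $\R^4$, and certain cases in higher dimensions}, arXiv:2407.11331.
\bibitem{Tik} K.~Tikhomirov, \emph{Illumination of convex bodies with many symmetries}, Mathematika 63 (2017), 372--382.
\bibitem{Tro} J.~A.~Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. 8 (2015), 1--230.
\end{thebibliography}

\end{document}
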